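\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\OP}{\mathscr{OP}}
\newcommand{\DP}{\mathscr{DP}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\boldsymbol{\kappa}}

\begin{document}
\title{Young walls and string functions by cancellation of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang and Kwon parametrized the weight spaces of the level 1 Fock space
representations of types $A_{n-1}^{(1)}$, $A_{2n}^{(2)}$, $D_{n+1}^{(2)}$,
$A_{2n-1}^{(2)}$, $D_{n+1}^{(1)}$ and $B_n^{(1)}$ by tuples of partitions.
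We give a short proof of their theorem. Outside type $A_{n-1}^{(1)}$ a single
map suffices: in a proper Young wall, cancel pairs of columns of equal height
and opposite sign, and read what remains in Frobenius notation. The map treats
all maximal weights at once, and the string functions can be read off from it.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak g$ be an affine Kac-Moody algebra of one of the types
$A_{n-1}^{(1)}$ $(n\geq2)$, $A_{2n}^{(2)}$ $(n\geq1)$, $D_{n+1}^{(2)}$
$(n\geq2)$, or $A_{2n-1}^{(2)}$, $D_{n+1}^{(1)}$, $B_n^{(1)}$ $(n\geq3)$.
To each dominant integral weight $\Lambda$ of level 1 there corresponds a Fock
space representation of $U_q(\mathfrak g)$, which contains the basic
representation $V(\Lambda)$. Its crystal is the set $\Z(\Lambda)$ of proper
Young walls \cite{MM,Ka,KK2}.

In type $A_{n-1}^{(1)}$ the walls are Young diagrams, and those of a given
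weight are classified by their $n$-quotients \cite{JK}. Kang and Kwon \cite{KK}
extended this to the other types. For a maximal weight $\lambda$, they gave an
explicit bijection from $\Z(\Lambda)_{\lambda-m\delta}$ to a set of tuples of
partitions, and so recovered the string functions of \cite{Kac}. Their proof
first reduces to a few weights $\lambda$ by the Weyl group action. It then uses
three systems of moves on an abacus, followed by a study of the two-colored
partitions that the moves leave behind. Type $B_n^{(1)}$ requires three
separate arguments, and one of its string functions is evaluated by an identity
of Heine.

Our aim is to prove this theorem directly from the definition of a Young wall.
The difficulty lies in the columns that end in a block of half thickness.
In \cite{KK} such a column is marked by the \emph{position} of that block,
front or back. We give it instead a sign, according to the \emph{color} of the
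block. Up to one parity correction, the content of a wall is then a sum of terms
that depend only on the height and sign of each column. Signs at a given height
alternate, so after the $(+,-)$-pairs are cancelled, each sign occurs there at
most once. The surviving columns can now be treated exactly like the full ones.
This gives one bijection for all the remaining types and all weights
(Theorem \ref{all}), and the theorem of Kang and Kwon is its restriction to a
weight space. No abacus moves, Weyl group action or $q$-series summation are
needed.

Several ingredients are taken from earlier work. Lemma \ref{frob} is the
classical bijective proof of Jacobi's triple product identity
(see \cite{Wr,Pak}), and its use for full columns with opposite residues is in
\cite{KK}. The closest later work is that of Dousse and Konan \cite{DK}, who
obtain product formulas for the characters of $V(\Lambda)$ (see also
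\cite{Ko}). They work type by type, from the energy functions of perfect
crystals, and at the level of generating functions. Alternating runs of parts
and a parity condition on the number of parts both occur in their computation.
Our cancellation is the bijective form of the generating function
$(1+x)(1+y)/(1-xy)$ of such runs, while a symmetry of the pattern takes the
place of the energy functions. The shape of the answer is the one suggested by
the spinor construction \cite{Fr}. We also mention that the abacus method was
developed further in type $D^{(1)}$ in \cite{GNS,Gy}, and that Oh \cite{Oh}
counted reduced walls by their number of blocks, using insertion algorithms.

Section 2 fixes notation, and Section 3 disposes of type $A_{n-1}^{(1)}$.
Section 4 treats all the other types together, and ends by converting our
tuples into the exact index sets of \cite{KK}. The string functions are derived
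in Section 5. Representation theory enters only there, through Kang's
realization of the crystal of $V(\Lambda)$.

\section{Young walls and partitions}

We number the simple roots $\alpha_i$ as in \cite{Ka,KK} and write $\delta$ for
the null root. Put $\theta=\epsilon\delta$, where $\epsilon=2$ in type
$D_{n+1}^{(2)}$ and $\epsilon=1$ in the other types.

A \emph{Young wall} \cite{Ka} consists of finitely many colored blocks, stacked
in columns on a ground state wall according to a fixed pattern. The patterns
are recalled in Sections 3 and 4. Each unit cube of a pattern is a single block,
or two blocks of half height, or two blocks of half thickness, one in front of
the other. A cube of the last kind may be started on either side, but it must be
completed before anything is put above it. The columns are numbered
$1,2,\dots$ from the right, and no block outside the first column may have an
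empty place to its right.

By the \emph{height} of a column we mean the number of blocks added to it.
A column is \emph{full} if it ends with a complete cube. A wall is \emph{proper}
if its full columns have distinct heights; in type $A_{n-1}^{(1)}$ this condition
is dropped. The set of proper walls is $\Z(\Lambda)$. The \emph{content} of a set
of added blocks is the sum of $\alpha_i$ over their colors $i$, and a wall $Y$
has weight $\Lambda-\cont(Y)$. We write $\Z(\Lambda)_\lambda$ for the set of
proper walls of weight $\lambda$. A weight $\lambda$ of $\Z(\Lambda)$ is
\emph{maximal} if $\lambda+\delta$ is not a weight.

Let $\cP$, $\OP$ and $\cP^{(r)}$ be the sets of partitions, of partitions into
odd parts, and of $r$-tuples of partitions. Their subsets of total size $m$ are
$\cP(m)$, $\OP(m)$ and $\cP^{(r)}(m)$. The size is denoted by $|\cdot|$ and the
number of non-zero parts by $\ell(\cdot)$.

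\begin{lem}\label{frob}
There is a bijection $(A,B)\mapsto(c,\kappa)$ from the pairs of finite sets
$A\subset\mathbb Z_{\geq0}$, $B\subset\mathbb Z_{>0}$ onto $\mathbb Z\times\cP$
such that $c=|A|-|B|$ and, for every vector $\beta$,
\[
\sum_{a\in A}(a\theta+\beta)+\sum_{b\in B}(b\theta-\beta)
=c\beta+\binom c2\theta+|\kappa|\theta .
\]
\end{lem}

\begin{proof}
List the set $A\cup(\mathbb Z_{<0}\setminus(-B))$ as $x_1>x_2>\cdots$.
Then $x_k=c-k$ for large $k$, and every strictly decreasing integer sequence with
this property arises exactly once. So $\kappa_k=x_k+k-c$ defines a bijection.
It remains to see that $\sum a+\sum b=\binom c2+|\kappa|$. If $\kappa$ is empty,
then $(A,B)$ is $(\{0,\dots,c-1\},\emptyset)$ or $(\emptyset,\{1,\dots,-c\})$,
and the equality holds. Adding a box to $\kappa$ raises one $x_k$ by 1, which
raises both sides by 1.
\end{proof}

We shall apply the lemma to families $(A_j,B_j)_{j\in J}$, with vectors $\beta_j$
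depending on the type. The result is written $\bc=(c_j)\in\mathbb Z^J$ and
$\bk=(\kappa^{(j)})\in\cP^J$, and we put
\[
\gamma(\bc)=\sum_{j\in J}\Big(c_j\beta_j+\binom{c_j}2\theta\Big).
\]

\section{$A_{n-1}^{(1)}$-case}

Let $\Lambda=\Lambda_i$. A wall $Y$ is a Young diagram in which the block in
column $k$ and row $t$ has color $i+t-k \pmod n$. Put $J=\{1,\dots,n\}$ and
$\beta_j=\alpha_i+\dots+\alpha_{i+j-1}$, with indices taken modulo $n$.

Each diagonal block of $Y$ gives a vertical strip, consisting of it and the
blocks above it, and a possibly empty horizontal strip, consisting of the blocks
to its left. By Frobenius notation, the lengths of these strips identify the
walls with the pairs of finite subsets of $\mathbb Z_{>0}$ and
$\mathbb Z_{\geq0}$ of equal cardinality. For $j\in J$, put $a$ in $A_j$ if there
is a vertical strip of length $an+j$, and put $b$ in $B_j$ if there is a
horizontal strip of length $bn-j$. These strips have contents $a\delta+\beta_j$
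and $b\delta-\beta_j$. Lemma \ref{frob} therefore identifies the walls with the
pairs $(\bc,\bk)$ such that $\sum c_j=0$, and
\[
\cont(Y)=\gamma(\bc)+|\bk|\delta .
\]
Since $\beta_1,\dots,\beta_{n-1}$ and $\beta_n=\delta$ are linearly independent,
$\bc$ is determined by $\cont(Y)$ modulo $\mathbb Q\delta$. Hence the maximal
weights are the $\Lambda-\gamma(\bc)$, and we have the following classical
result.

\begin{thm}[cf.\ \cite{JK}]\label{typeA}
For every maximal weight $\lambda$ and every $m\geq0$, the map $Y\mapsto\bk$ is a
bijection $\Z(\Lambda)_{\lambda-m\delta}\to\cP^{(n)}(m)$. \qed
\end{thm}

\section{$A_{2n}^{(2)}$, $D_{n+1}^{(2)}$, $A_{2n-1}^{(2)}$, $D_{n+1}^{(1)}$,
$B_n^{(1)}$-case}

After renaming the colors by a diagram automorphism, we are in one of the six
cases below. The pattern is given by a sequence $(w_s)$ of period $L$, in which
$w_s$ describes the $s$th block added to a column and $w_0=w_L$ describes the
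ground block.
{\small
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|c|c|c}
\mathfrak g,\ \Lambda & w_1,\dots,w_L & L & \text{flat} & \text{split}\\ \hline
A_{2n}^{(2)},\Lambda_0 & 0,1,\dots,n{-}1,n,n{-}1,\dots,1,0 & 2n+1 & 0 & \\
D_{n+1}^{(2)},\Lambda_0 & 0,1,\dots,n,n,\dots,1,0 & 2n+2 & 0,\,n{+}1 & \\
A_{2n-1}^{(2)},\Lambda_0 & 0|1,2,\dots,n{-}1,n,n{-}1,\dots,2,0|1 & 2n-1 & & 0\\
D_{n+1}^{(1)},\Lambda_0 &
 0|1,2,\dots,n{-}1,n|n{+}1,n|n{+}1,n{-}1,\dots,2,0|1 & 2n & & 0,\,n\\
B_n^{(1)},\Lambda_0 & 0|1,2,\dots,n,n,\dots,2,0|1 & 2n & n & 0\\
B_n^{(1)},\Lambda_n & n,\dots,2,0|1,0|1,2,\dots,n & 2n & 0 & n
\end{array}
\]}%
We have $w_s=w_{s+1}$ exactly when $2s\equiv0\pmod L$, and then the two blocks
make up one cube. If the letter is $i$, they are $i$-blocks of half height, and
we call $s$ \emph{flat}. If the letter is $i|i'$, they are blocks of half
thickness with colors $i$ and $i'$, and we call $s$ \emph{split}. In a cube of
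this kind, the front and back colors are exchanged from each column to the next.
The table lists the flat and split integers modulo $L$; columns of any other
height are full. When $0$ is split, the first block added to column $k$ has color
$0$ for odd $k$ and color $1$ for even $k$.

\subsection{Characterization of $\Z(\Lambda)$}

We attach a \emph{sign} to each column whose height $s$ is positive and not flat.
If $s$ is split and $w_s=i|i'$, the sign is $+$ or $-$ according as the top block
has color $i$ or $i'$. A full column has sign $+$ if the least non-negative
residue of $s$ modulo $L$ is smaller than $L/2$, and sign $-$ otherwise.

A column may always stand to the right of a lower one. Two columns of the same
split height may be adjacent exactly when their top blocks lie on the same side,
that is, when their signs differ. Thus a proper wall amounts to an independent
choice for each height $s>0$, empty for all but finitely many $s$, of
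\begin{equation}\label{choice}
\begin{cases}
\text{any number of columns} & \text{if $s$ is flat},\\
\text{any alternating word in $+$ and $-$} & \text{if $s$ is split},\\
\text{at most one column} & \text{otherwise}.
\end{cases}
\end{equation}
Words are read in the order of the column numbers. If $0$ is split and the number
of non-empty columns is odd, we append one \emph{auxiliary column}, of height $0$
and sign $+$. All other empty columns are ignored in this section.

Put $\alpha_{i|i'}=\frac12(\alpha_i+\alpha_{i'})$ and
$g(s)=\alpha_{w_1}+\dots+\alpha_{w_s}$. Each word in the table is a palindrome
with $g(L)=\theta$. Hence, for $a\geq0$, $b\geq1$ and $0\leq j\leq L$,
\begin{equation}\label{pal}
g(aL+j)=a\theta+g(j),\qquad g(bL-j)=b\theta-g(j).
\end{equation}
In particular, $g(s)=s\theta/L$ when $s$ is flat or split. Put
$\eta_s=\frac12(\alpha_i-\alpha_{i'})$ if $s$ is split with $w_s=i|i'$, and
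$\eta_s=0$ if $s$ is not split. The \emph{value} of a column of height $s$ is
$g(s)\pm\eta_s$, where $\pm$ is its sign, or $g(s)$ if it has no sign.
Finally, let
\[
J=\{\,j\in\mathbb Z\mid 0\leq j\leq L/2,\ j\text{ is not flat}\,\},
\qquad \beta_j=g(j)+\eta_j .
\]

\begin{lem}\label{value}
\textup{(1)} The content of a proper wall is the sum of the values of its
columns, including the auxiliary one.

\textup{(2)} The vectors $\beta_j$ $(j\in J)$ and $\delta$ are linearly
independent.
\end{lem}

\begin{proof}
(1) The sum $g(s)$ counts correctly every cube of which both halves were added.
So only the first and the last added block can need a correction, and column $k$,
of height $s>0$, has content $g(s)\pm\eta_s+(-1)^{k-1}\eta_0$. Over $N$ non-empty
columns, the last terms add up to $\eta_0$ for odd $N$ and to $0$ for even $N$.
This is what the auxiliary column contributes.

(2) Let $r=\lfloor(L-1)/2\rfloor$. The letters $w_1,\dots,w_{r+1}$ have no color
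in common, so $\alpha_{w_1},\dots,\alpha_{w_{r+1}}$ and the $\eta_j$ with
$j\in J$ split are independent. By a triangular change, we may replace the first
$r+1$ of these vectors by $g(1),\dots,g(r),\theta$. Now $\beta_j=g(j)$ for
$1\leq j\leq r$, and $\beta_j=j\theta/L+\eta_j$ for the remaining $j\in J$,
which are split.
\end{proof}

Given $Y\in\Z(\Lambda)$, we define $\Phi(Y)=(\bc,\bk,\mu,\nu)$ in three steps.
\begin{itemize}
\item[(i)] Remove the columns of flat height. Their heights are the parts of
$\mu$.
\item[(ii)] At each split height $s>0$, write the word of signs as
\begin{equation}\label{word}
(-)^u\,(+-)^t\,(+)^v\qquad(u,v\in\{0,1\},\ t\geq0).
\end{equation}
Remove the $t$ pairs $+-$, and give $\nu$ exactly $t$ parts equal to $s$.
\item[(iii)] For $j\in J$, put $a\geq0$ in $A_j$ if a column of height $aL+j$ and
sign $+$ remains, and put $b\geq1$ in $B_j$ if a column of height $bL-j$ and sign
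$-$ remains. The auxiliary column is included here. Apply Lemma \ref{frob} to
obtain $\bc$ and $\bk$.
\end{itemize}

\begin{thm}\label{all}
The map $\Phi$ is a bijection from $\Z(\Lambda)$ onto the set of quadruples
$(\bc,\bk,\mu,\nu)\in\mathbb Z^J\times\cP^J\times\cP\times\cP$ such that the
non-zero parts of $\mu$ are flat, those of $\nu$ are split, and
\begin{equation}\label{parity}
\ell(\mu)+\sum_{j\in J}c_j\ \text{ is even if $0$ is split}.
\end{equation}
Moreover,
\begin{equation}\label{content}
\cont(Y)=\gamma(\bc)+\Big(|\bk|+\frac{|\mu|+2|\nu|}{L}\Big)\theta .
\end{equation}
\end{thm}

\begin{proof}
Every word \eqref{word} is alternating, and every alternating word has this form
in exactly one way: $u=1$ if and only if it begins with $-$, and $v=1$ if and
only if it ends with $+$. So the choices \eqref{choice} are equivalent to a free
choice of $\mu$, of $\nu$, and of a finite \emph{set} of signed columns of
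positive height. The possible pairs (height, sign), including that of the
auxiliary column, are
\[
(aL+j,\,+)\quad(a\geq0)\qquad\text{and}\qquad(bL-j,\,-)\quad(b\geq1)
\]
with $j\in J$, and each is listed once. Hence the only restriction on $\mu$,
$\nu$ and the sets $A_j,B_j$ is the rule for the auxiliary column. When $0$ is
split, it says that the total number of columns,
$\ell(\mu)+2\ell(\nu)+\sum_j(|A_j|+|B_j|)$, is even. This is \eqref{parity}, so
$\Phi$ is a bijection by Lemma \ref{frob}.

By \eqref{pal}, a column of flat height $s$ has value $s\theta/L$, and a pair
removed at height $s$ has total value $2s\theta/L$. The columns $(aL+j,+)$ and
$(bL-j,-)$ have values $a\theta+\beta_j$ and $b\theta-\beta_j$.
Lemmas \ref{value}\,(1) and \ref{frob} now give \eqref{content}.
\end{proof}

\begin{ex}
Take $\mathfrak g=A_5^{(2)}$ and $\Lambda=\Lambda_0$, so that $L=5$ and
$J=\{0,1,2\}$. Let $Y$ have heights $8,5,5,5,2$, where the three columns of
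height $5$ have top colors $1,0,1$. There is an auxiliary column, and the word
at height $5$ is $(-)(+-)$. Thus $\nu=(5)$ and
\[
(A_0,B_0)=(\{0\},\{1\}),\qquad A_1=B_1=\emptyset,\qquad
(A_2,B_2)=(\{0\},\{2\}).
\]
We get $\bc=0$, $\bk=((1),\emptyset,(1,1))$ and $\cont(Y)=(3+2)\delta$.
\end{ex}

\subsection{Characterization of $\Z(\Lambda)_{\lambda-m\delta}$}

Let $\lambda$ be a maximal weight. By \eqref{content} and
Lemma \ref{value}\,(2), the walls with weight in $\lambda+\mathbb Q\delta$ are
exactly those with one fixed value of $\bc$. In the case
$(B_n^{(1)},\Lambda_0)$, let $e\in\{0,1\}$ be the parity of $\sum c_j$; in the
other cases put $e=0$. Divide the parts of $\mu$ by the least positive flat
integer and those of $\nu$ by the least positive split integer, and call the
results $\bar\mu$ and $\bar\nu$.

\begin{thm}\label{main}
For every maximal weight $\lambda$ and every $m\geq0$, the map
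$Y\mapsto(\bk,\bar\mu,\bar\nu)$ is a bijection from
$\Z(\Lambda)_{\lambda-m\delta}$ onto the set of tuples described in the following
table, where a blank stands for the empty partition.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c|l}
 & \bk & \bar\mu & \bar\nu & \text{condition}\\ \hline
A_{2n}^{(2)},\ D_{n+1}^{(2)} & \cP^{(n)} & \cP & & m=\epsilon|\bk|+|\bar\mu|\\
A_{2n-1}^{(2)} & \cP^{(n)} & & \cP & m=|\bk|+2|\bar\nu|\\
D_{n+1}^{(1)} & \cP^{(n+1)} & & \cP & m=|\bk|+|\bar\nu|\\
B_n^{(1)},\ \Lambda_0 & \cP^{(n)} & \OP & \cP &
 m=|\bk|+\frac12(|\bar\mu|-e)+2|\bar\nu|\\
B_n^{(1)},\ \Lambda_n & \cP^{(n)} & \cP & \OP & m=|\bk|+|\bar\mu|+|\bar\nu|
\end{array}
\]
\end{thm}

\begin{proof}
The ranges of $\bk$, $\bar\mu$ and $\bar\nu$ come from the table of patterns.
Once $\bc$ is fixed, \eqref{parity} is a restriction only if $0$ is split and
flat heights exist, that is, for $(B_n^{(1)},\Lambda_0)$. There it says that
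$|\bar\mu|\equiv e\pmod2$, because the parts of $\bar\mu$ are odd. In each case,
\eqref{content} reads $\cont(Y)=\gamma(\bc)+(\frac e2+m)\delta$, where $m$ is the
expression in the last column. The values taken by this expression are exactly
the non-negative integers. Hence $\lambda=\Lambda-\gamma(\bc)-\frac e2\delta$,
and the assertion follows from Theorem \ref{all}.
\end{proof}

For $\lambda=\Lambda$ we have $\bc=0$ and $e=0$. The other maximal weight treated
in \cite{KK} for $(B_n^{(1)},\Lambda_0)$, and denoted there by $\Lambda_1$, is
$\Lambda_0-(\alpha_0+\alpha_2+\dots+\alpha_n)=\Lambda_0-\beta_0-\frac12\delta$.
It has $c_0=1$, all other $c_j=0$, and $e=1$.

\subsection{The index sets of Kang and Kwon}

The statements in \cite{KK} involve three further sets, which we now express
through $\cP$ and $\OP$. This is not needed for the string functions.
Let $\cP_0(m)$ be the set of partitions of $2m$ with empty $2$-core. Let
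$\DP_0(m)$ consist of the $\rho\in\cP_0(m)$ with $\rho_k-\rho_{k+1}\leq1$ for all
$k$. Let $\cQ(m)$ be the set of triples $(\rho,\tau,z)$ with
$\rho\in\bigcup_k\DP_0(k)$, $\tau\in\cP$ and $z\in\{0,1\}$ such that $\ell(\rho)$
is even, $\ell(\tau)\leq\ell(\rho)$, $|\rho|+|\tau|-\ell(\rho)/2=m$, and $z=0$ if
$\rho$ is empty.

The $2$-cores are the staircases. So $\rho$ has empty $2$-core exactly when a
checkerboard coloring of its diagram uses both colors equally often. For any even
$N\geq\ell(\rho)$, this means that
\begin{equation}\label{core}
\sum_{k=1}^N(-1)^{k+\rho_k}=0 .
\end{equation}
A bijection as in (2) below is due to Vandervelde \cite{Va} (see also \cite{FT}).
The encoding of walls by triples in the proof of (3) is that of \cite{KK}.

\begin{lem}\label{dict}
There are explicit bijections
\begin{itemize}
\item[(1)] $\cP_0(m)\to\cP^{(2)}(m)$,
\item[(2)] $\DP_0(m)\to\cP(m)$,
\item[(3)] $\cQ(m)\to\bigsqcup_{m_1+m_2=m}\cP(m_1)\times\OP(m_2)$.
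\end{itemize}
\end{lem}

\begin{proof}
(1) This is Theorem \ref{typeA} with $n=2$ and $\lambda=\Lambda$.

(2) Transposition turns $\DP_0(m)$ into the set of strict partitions in
$\cP_0(m)$. A strict partition can be written uniquely as
$\rho_1>\dots>\rho_{2d}\geq0$, and the numbers $\rho_k-(2d-k)$ form an arbitrary
multiset of $2d$ non-negative integers. Condition \eqref{core} says that $d$ of
them are even and $d$ are odd. Halving them and rounding down, we get two
arbitrary partitions $\xi,\zeta$ with at most $d$ parts each, and
$m=d^2+|\xi|+|\zeta|$. Attach $\xi$ and the transpose of $\zeta$ to the two sides
of a $d\times d$ Durfee square.

(3) For $(\rho,\tau,z)\in\cQ(m)$ and $1\leq k\leq N=\ell(\rho)$, put
$h_k=\rho_k+\tau_k$ and $\sigma_k=(-1)^{z+k+\rho_k}$. For $k<N$, the difference
$\rho_k-\rho_{k+1}$ is $1$ if $\sigma_k=\sigma_{k+1}$ and $0$ otherwise. We thus
get a sequence $h_1\geq\dots\geq h_N\geq1$ with signs $\sigma_k$, in which equal
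neighbors have opposite signs, $\sum\sigma_k=0$, and $\sum(h_k-\frac12)=m$.
Each such sequence arises exactly once: the signs determine $z$ and, starting
from $\rho_N=1$, also $\rho$, and then $\tau=h-\rho$ is a partition.

Take columns of heights $(2h_k-1)n$ and signs $\sigma_k$ in the case
$(B_n^{(1)},\Lambda_n)$. Their values are $(h_k-\frac12)\delta+\sigma_k\eta_n$.
So our sequences are the walls of content $m\delta$ in which every non-empty
column has split height. Under Theorem \ref{main} with $\bc=0$, these walls
correspond to the tuples in which all partitions other than
$\kappa^{(n)}\in\cP$ and $\bar\nu\in\OP$ are empty.
\end{proof}

Substituting Lemma \ref{dict} into Theorem \ref{main}, we arrive at the
parametrizations of \cite[Sections 4--6]{KK}.

\begin{cor}[Kang--Kwon]\label{KKthm}
For every maximal weight $\lambda$ and every $m\geq0$, there is an explicit
bijection from $\Z(\Lambda)_{\lambda-m\delta}$ onto
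\begin{align*}
&\bigsqcup_{m_1+\epsilon m_2=m}\cP(m_1)\times\cP^{(n)}(m_2)
 &&(A_{2n}^{(2)},\ D_{n+1}^{(2)}),\\
&\bigsqcup_{m_1+2m_2=m}\cP^{(n)}(m_1)\times\DP_0(m_2)
 &&(A_{2n-1}^{(2)}),\\
&\bigsqcup_{m_1+m_2+m_3=m}\cP^{(n-1)}(m_1)\times\cP_0(m_2)\times\DP_0(m_3)
 &&(D_{n+1}^{(1)}),\\
&\bigsqcup_{m_1+m_2+2m_3=m}\OP(2m_1+e)\times\cP^{(n)}(m_2)\times\DP_0(m_3)
 &&(B_n^{(1)},\ \Lambda_0\text{ or }\Lambda_1),\\
&\bigsqcup_{m_1+m_2=m}\cP^{(n)}(m_1)\times\cQ(m_2)
 &&(B_n^{(1)},\ \Lambda_n).
\end{align*}
\end{cor}

\begin{rem}
In types $A_{2n}^{(2)}$ and $D_{n+1}^{(2)}$ there is nothing to cancel, and for
$\lambda=\Lambda$ our map is that of \cite{KK}, up to transposing partitions.
In the other types of this section it has the same source and target as theirs,
but we do not claim that the two maps coincide. Lemma \ref{dict}\,(3) also gives
a bijective evaluation of $\sum_m|\cQ(m)|q^m$, the series for which Heine's
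identity is used in \cite{KK}.
\end{rem}

\section{String functions}

Write $(q)_\infty=\prod_{k\geq1}(1-q^k)$. For a maximal weight $\lambda$, the
string functions of the Fock space and of $V(\Lambda)$ are
\[
\Sigma^\Lambda_\lambda(q)=\sum_{m\geq0}|\Z(\Lambda)_{\lambda-m\delta}|\,q^m,
\qquad
\sigma^\Lambda_\lambda(q)=\sum_{m\geq0}\dim V(\Lambda)_{\lambda-m\delta}\,q^m .
\]
A proper wall is \emph{reduced} if no column can be shortened by one period of
the pattern, of content $\theta$, so as to leave a proper wall. Kang proved that
the set $\mathcal Y(\Lambda)$ of reduced proper walls is a realization of the
crystal of $V(\Lambda)$ (\cite[Section 7]{Ka}; for $A_2^{(2)}$ see also
\cite{LT}). We use only the consequence that the number of reduced proper walls
of any weight is the multiplicity of that weight in $V(\Lambda)$. The next lemma
is known \cite{KK,KK2}, and we include a proof for completeness.

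\begin{lem}\label{reduced}
We have
$\sigma^\Lambda_\lambda(q)=(q^\epsilon)_\infty\,\Sigma^\Lambda_\lambda(q)$.
\end{lem}

\begin{proof}
Record a column by its height and, if the height is split, by the side on which
its top block lies. Allow all integer heights, and let $T$ raise a column by one
period. Write $y\succeq y'$ if $y$ is higher than $y'$, or if $y=y'$ is not full;
in type $A_{n-1}^{(1)}$, allow $y=y'$ always. This relation is transitive and
$T$-invariant, and $Ty\succeq y$. The proper walls are the chains
$y_1\succeq y_2\succeq\cdots$ that are eventually equal to the ground column.

Let $d_k$ be the largest integer with $T^{-d_k}y_k\succeq y_{k+1}$. The chain
condition says that all $d_k\geq0$, and the wall is reduced exactly when all
$d_k=0$. Replacing each $y_k$ by $T^{\rho_k}y_k$ adds $\rho_k-\rho_{k+1}$ to
$d_k$. So every proper wall is uniquely of the form $(T^{\rho_k}y'_k)_k$ with
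$(y'_k)\in\mathcal Y(\Lambda)$ and $\rho\in\cP$, namely with
$\rho_k=\sum_{t\geq k}d_t$. Its content exceeds that of $(y'_k)$ by
$|\rho|\epsilon\delta$, and the lemma follows.
\end{proof}

\begin{cor}
For every maximal weight $\lambda$, the series
$\Sigma^\Lambda_\lambda(q)=\sigma^\Lambda_\lambda(q)/(q^\epsilon)_\infty$ equals
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c|c|c}
A_{n-1}^{(1)} & A_{2n}^{(2)},\ D_{n+1}^{(2)} & A_{2n-1}^{(2)} & D_{n+1}^{(1)}
 & B_n^{(1)},\ \Lambda_n\\ \hline
\dfrac1{(q)_\infty^n} & \dfrac1{(q)_\infty(q^\epsilon)_\infty^n}
 & \dfrac1{(q)_\infty^n(q^2)_\infty} & \dfrac1{(q)_\infty^{n+2}}
 & \dfrac{(q^2)_\infty}{(q)_\infty^{n+2}}
\end{array}
\]
and, for $B_n^{(1)}$ with $\Lambda=\Lambda_0$ or $\Lambda_1$,
\[
\frac1{2q^{e/2}}\left(\frac1{(q^{1/2})_\infty(q)_\infty^{n-1}(q^2)_\infty}
+(-1)^e\frac{(q^{1/2})_\infty}{(q)_\infty^{n+2}}\right).
\]
\end{cor}

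\begin{proof}
The generating functions of $\cP$ and $\OP$ are $1/(x)_\infty$ and
$O(x)=\prod_{k\geq1}(1-x^{2k-1})^{-1}=(x^2)_\infty/(x)_\infty$. Apply
Theorems \ref{typeA} and \ref{main}. In the last case, $\bar\mu$ contributes
$\big(O(x)+(-1)^eO(-x)\big)/(2x^e)$ with $x=q^{1/2}$, and $O(-x)=O(x^2)/O(x)$.
\end{proof}

\end{document}
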